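\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\del}{\partial}
\newcommand{\Scal}{\mathrm{Scal}}
\DeclareMathOperator{\ind}{ind}

\title[Involutions, Dirac operators, and Borsuk--Ulam]
{Involutions, Dirac operators, and the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konno, Miyazawa and Taniguchi proved that $c_1(\fraks)^2\le\sigma(W)$ when a closed
4-manifold $W$ has an odd involution which reverses the spin$^c$ structure $\fraks$ and acts
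trivially on $H^+(W)$. We give a one-page proof in which no nonlinear differential equation
is solved or estimated. Rellich's lemma supplies a finite-dimensional family of connections
which replaces the Seiberg--Witten curvature equation, and the classical Borsuk--Ulam theorem
finishes the argument. We also give a direct proof of the extension of their inequality to
cobordisms, the real Fr\o yshov inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Every spin$^c$ structure $\fraks$ on a closed negative-definite smooth 4-manifold $W$
satisfies $c_1(\fraks)^2\le\sigma(W)$. By a theorem of Elkies \cite{El95}, this is equivalent
to Donaldson's diagonalization theorem. Seiberg--Witten theory gives two standard proofs. The
first examines the link of the reducible point in a compact, generically perturbed moduli space
(see \cite{Katz}). The second, due to Bauer and Furuta \cite{BF04} and based on \cite{Fu01},
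applies a theorem of Borsuk--Ulam type to a finite-dimensional approximation of the monopole
map. See \cite{Ko26} for a recent survey of this method for families.

Konno, Miyazawa and Taniguchi \cite{KMT} extended the inequality to certain indefinite
4-manifolds with involution, with or without boundary. Free involutions had been studied
by Nakamura \cite{Na13}, and Baraglia \cite{Ba25} later obtained versions with $b_1>0$.
The proofs in \cite{KMT,Ba25} follow the second method. All of these arguments depend on the
compactness theory of the Seiberg--Witten equations. Our purpose is to show that the closed
theorem does not need this theory, and that the relative theorem needs only a small part of it.

\subsection{The inequality for closed 4-manifolds}

Following \cite{KMT}, we call $(W,\fraks,\iota)$ a {\it real spin$^c$ manifold} if $\iota$ is
an orientation-preserving smooth involution of $W$ with $\iota^*\fraks\cong\bar\fraks$. The
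meaning of {\it odd type} is recalled in Section~\ref{sec: real}. Write $b^+_\iota(W)$ for the
maximal dimension of a positive-definite subspace of $H^2(W;\R)$ on which $\iota^*$ is the
identity.

\begin{theo}[{\cite[Theorem 1.1]{KMT}}]\label{theo: closed}
Let $(W,\fraks,\iota)$ be a closed real spin$^c$ 4-manifold such that $\iota$ is of odd type
and $b^+_\iota(W)=b^+(W)$. Then
\[
c_1(\fraks)^2-\sigma(W)\le0.
\]
\end{theo}

The hypothesis $b_1(W)=0$ made in \cite{KMT} will not be needed.

The idea is as follows. In the Lichnerowicz formula, the curvature is paired with a self-dual
form $q(\phi)$ which is quadratic in the spinor $\phi$. The Seiberg--Witten equations make this
term positive by setting the curvature equal to $q(\phi)$. We observe that, for unit spinors of
bounded energy, $q(\phi)$ stays in a compact subset of $L^1\setminus\{0\}$, whatever the
connection is. So {\it finitely many} smooth forms detect it. From these we write down a
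connection $A(\phi)$, even in $\phi$ and confined to a bounded finite-dimensional family, such
that $\|D_{A(\phi)}\phi\|\ge1$ for every real unit spinor. The Borsuk--Ulam theorem forbids
this if the Dirac operator has positive index.

Thus the proof uses only Rellich's lemma, the Hodge and spectral theorems, the Lichnerowicz and
index formulas, and the Borsuk--Ulam theorem. It involves no gauge fixing, Sobolev
multiplication, elliptic bootstrapping, transversality, limit of approximate solutions, or
equivariant cohomology.

\begin{rem}
Comparing spaces of low eigenspinors by equivariant topology is Furuta's idea \cite{Fu01}, and
the closest earlier argument is that of \cite{BF04}. Furuta and Matsuo \cite{FM} showed that
the curvature equation can be altered considerably without losing compactness, and they also
use the gradient estimate in \eqref{eq: q} below. Their alterations are pointwise and lead to
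nonlinear elliptic systems. The new ingredient here is the finite-rank replacement provided by
Lemma~\ref{lem: test}.
\end{rem}

\subsection{The inequality for cobordisms}

The most general form of the inequality involves the Fr\o yshov-type invariant $\delta_R$ of
\cite{KMT}. The inequality for links in that paper is its specialization to double branched
covers.

\begin{theo}[{\cite[Theorem 3.23]{KMT}}]\label{theo: cobordism}
Let $(Y_i,\frakt_i,\iota_i)$, $i=0,1$, be real spin$^c$ rational homology 3-spheres with
$\iota_i$ of odd type. Let $(W,\fraks,\iota)$ be a compact connected real spin$^c$ cobordism
from the first to the second, with $b_1(W)=0$ and $b^+_\iota(W)=b^+(W)$. Then
\[
\delta_R(Y_0,\frakt_0,\iota_0)+\frac{c_1(\fraks)^2-\sigma(W)}{16}
\le\delta_R(Y_1,\frakt_1,\iota_1).
\]
\end{theo}

Since $\delta_R$ is defined by the Seiberg--Witten flow, our proof of this statement does
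involve the equations, and the simplification is smaller than in the closed case. The proof in
\cite{KMT} invokes the relative Bauer--Furuta invariant of Manolescu \cite{Ma03} and Khandhawit
\cite{Kh15}. We keep their overall scheme, but start from the definition of $\delta_R$ and
linear elliptic theory, and shorten the construction in three places.
\begin{itemize}
\item[(i)] The curvature equation is solved in advance by a right inverse of $d^+$. This
replaces the Fredholm theory of the double Coulomb slice.
\item[(ii)] The a priori bound comes from the maximum principle and interpolation. This
replaces the compactness theorem for finite-energy solutions, the patching of gauges along
$\del W$, and the proof of convergence in the top Sobolev norm.
\item[(iii)] The map between the two Conley indices is given by an explicit formula. This
replaces the existence theorem for index pairs containing a given pair, and the duality theorem
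for Conley indices.
\end{itemize}

\subsection{Structure of the paper}

Section~\ref{sec: real} fixes notation. Section~\ref{sec: closed} contains the whole proof of
Theorem~\ref{theo: closed}. Section~\ref{sec: cobordism} proves
Theorem~\ref{theo: cobordism} and is not needed for the closed case.

\section{Real spinors and connections}\label{sec: real}

Choose an $\iota$-invariant metric on $W$, with scalar curvature $\Scal$. Let $\bS^\pm$ be the
spinor bundles and $\rho$ the Clifford multiplication, with the conventions of \cite{KM07}. An
isomorphism $\iota^*\fraks\cong\bar\fraks$ amounts to an anti-linear isometry $I$ of
$\bS^\pm$ which covers $\iota$ and satisfies $I\rho(\zeta)=\rho(\iota^*\zeta)I$ for
real-valued 1-forms $\zeta$.

\begin{defi}[{\cite[Section 2]{KMT}}]
The involution $\iota$ is of {\it odd type} if $I$ can be chosen so that $I^2=1$. The
definition in dimension 3 is the same.
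\end{defi}

Fix such an $I$. Let $\Gamma^\pm$ be the spaces of smooth {\it real} spinors, that is, sections
of $\bS^\pm$ fixed by $I$. Let $\Omega^1_-$ and $\Omega^+_-$ be the spaces of smooth
imaginary-valued 1-forms and self-dual 2-forms which are {\it anti-invariant}, meaning
$\iota^*\omega=-\omega$. As $I$ is anti-linear, these are exactly the imaginary-valued forms
for which $\rho(\omega)$ commutes with $I$.

By averaging, choose a spin$^c$ connection $A_0$ invariant under $I$. Its Dirac operator is the
complexification of an operator $D:\Gamma^+\to\Gamma^-$. If $W$ is closed, the index theorem
therefore gives
\begin{equation}\label{eq: index}
\ind_\R D=\frac{c_1(\fraks)^2-\sigma(W)}8 .
\end{equation}
For $A=A_0+a$ we have $D_A=D+\rho(a)$, and the Lichnerowicz formula reads
\begin{equation}\label{eq: Lich}
D_A^*D_A=\nabla_A^*\nabla_A+\tfrac14\Scal+\rho(\eta_0+d^+a),
\qquad \eta_0=\tfrac12F^+_{A_0^t}\in\Omega^+_- .
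\end{equation}

Via $\rho$, we identify $i\Lambda^+$ with the trace-free hermitian endomorphisms of $\bS^+$ and
give it the Hilbert--Schmidt metric. Let $q(\phi)$ be the form corresponding to the trace-free
part of $\phi\phi^*$. It is anti-invariant if $\phi$ is real. Pointwise, we have
\begin{equation}\label{eq: q}
\langle\omega,q(\phi)\rangle=\langle\rho(\omega)\phi,\phi\rangle,\qquad
|q(\phi)|=|\phi|^2/\sqrt2,\qquad
|\nabla q(\phi)|\le2|\phi|\,|\nabla_A\phi| .
\end{equation}
The inequality is the Leibniz rule. It holds for {\it every} spin$^c$ connection $A$, because
they all induce the Levi-Civita connection $\nabla$ on $i\Lambda^+$.

\section{Closed 4-manifolds}\label{sec: closed}

In this section $W$ is closed, and $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ pairing and
norm.

\subsection{Finitely many test forms}

\begin{lem}\label{lem: test}
For every $M>0$ there are $\omega_1,\dots,\omega_N\in\Omega^+_-$ such that
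\[
\|\nabla_A\phi\|^2+\sum_{j=1}^N\bigl(\omega_j,q(\phi)\bigr)^2\ge M
\]
for every spin$^c$ connection $A$ and every $\phi\in\Gamma^+$ with $\|\phi\|=1$.
\end{lem}

\begin{proof}
Consider the forms $q(\phi)$, where $\phi\in\Gamma^+$ has $\|\phi\|=1$ and
$\|\nabla_A\phi\|^2\le M$ for some $A$. By \eqref{eq: q}, they satisfy
\[
\|q(\phi)\|_{L^1}=1/\sqrt2,\qquad\|\nabla q(\phi)\|_{L^1}\le2\sqrt M .
\]
The inclusion $W^{1,1}\subset L^1$ is compact by the Rellich--Kondrachov lemma. So the closure
$Q$ of this set in $L^1$ is compact, and it consists of non-zero anti-invariant forms.

Each $\eta\in Q$ pairs non-trivially with some smooth form $\omega$. Replacing $\omega$ by a
large multiple of $\omega-\iota^*\omega$, we get $\omega\in\Omega^+_-$ with
$(\omega,\eta)^2>M$. Hence the open sets $\{\eta\in L^1\mid(\omega,\eta)^2>M\}$,
$\omega\in\Omega^+_-$, cover $Q$. A finite subcover gives the required forms.
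\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem~\ref{theo: closed}]
Apply Lemma~\ref{lem: test} with $M=1+\sup|\frac14\Scal+\rho(\eta_0)|$. Since
$b^+_\iota=b^+$, all harmonic self-dual forms are $\iota$-invariant, and so they are orthogonal
to the $\omega_j$. By the Hodge theorem $\omega_j=d^+a_j$, and after averaging
$a_j\in\Omega^1_-$. For $\phi\in\Gamma^+$ with $\|\phi\|=1$, put
\[
a(\phi)=\sum_{j=1}^N\bigl(\omega_j,q(\phi)\bigr)\,a_j,\qquad A=A_0+a(\phi).
\]
Then \eqref{eq: Lich}, \eqref{eq: q} and Lemma~\ref{lem: test} give
\begin{equation}\label{eq: lower}
\|D\phi+\rho(a(\phi))\phi\|^2
\ \ge\ \|\nabla_A\phi\|^2+\sum_j\bigl(\omega_j,q(\phi)\bigr)^2-(M-1)\ \ge\ 1 .
\end{equation}
The coefficients of $a(\phi)$ are bounded, so $\|a(\phi)\|_{C^1}\le C_1$. Here and below the
constants $C_i$ depend neither on $\phi$ nor on $\lambda$.

For $\lambda>0$, let $\Gamma^+_\lambda\subset\Gamma^+$ and
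$\Gamma^-_\lambda\subset\Gamma^-$ be the sums of the eigenspaces of $D^*D$ and $DD^*$ with
eigenvalue at most $\lambda^2$, and let $P$ be the orthogonal projection onto
$\Gamma^-_\lambda$. These spaces are finite-dimensional,
$D\Gamma^+_\lambda\subset\Gamma^-_\lambda$, and
$\dim\Gamma^+_\lambda-\dim\Gamma^-_\lambda=\ind_\R D$.

Suppose that $\ind_\R D>0$. The map $\phi\mapsto D\phi+P\rho(a(\phi))\phi$ from the unit sphere
of $\Gamma^+_\lambda$ to $\Gamma^-_\lambda$ is continuous and odd, so it has a zero $\phi$ by
the Borsuk--Ulam theorem. Put $\chi=\rho(a(\phi))\phi$, so that $D\phi=-P\chi$. Then
$\|D\phi\|\le\|\chi\|\le C_2$. Formula \eqref{eq: Lich} for $A_0$ gives
$\|\nabla_{A_0}\phi\|\le C_3$, and the Leibniz rule gives $\|D^*\chi\|\le C_4$. By
\eqref{eq: lower},
\[
1\le\|D\phi+\chi\|=\|(1-P)\chi\|\le\lambda^{-1}\|D^*\chi\|\le C_4/\lambda .
\]
This is false for $\lambda>C_4$. Hence $\ind_\R D\le0$, and \eqref{eq: index} gives the
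theorem.
\end{proof}

\begin{rem}
If $b^+(W)=0$, the same proof works with no involution, using all spinors and all
imaginary-valued forms. Together with \cite{El95}, it then proves Donaldson's diagonalization
theorem.
\end{rem}

\section{The Fr\o yshov-type inequality}\label{sec: cobordism}

\subsection{The invariant $\delta_R$}

We recall the definition from \cite[Section 3]{KMT}; see also \cite[Section 2]{Jo26}. Fix
$k\ge5$. On $Y=Y_i$, choose an invariant metric and an $I$-invariant spin$^c$ connection with
flat determinant. Let $V_i$ be the space of pairs $y=(b,\psi)$, where $b$ is a coclosed
anti-invariant imaginary-valued 1-form and $\psi$ is a real spinor. The group $G=\Z_2$ acts by
$\psi\mapsto-\psi$. Put
\[
l(b,\psi)=(*db,\ D_Y\psi),\qquad
c(b,\psi)=\bigl(q(\psi)-d\xi,\ \rho(b)\psi+\xi\psi\bigr).
\]
Here $q(\psi)$ is the 1-form corresponding to the trace-free part of $\psi\psi^*$, and $\xi$ is
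the function of mean zero with $d^*d\xi=d^*q(\psi)$. A path solves $\dot y=-(l+c)y$ exactly
when $(a,\phi)=(b+\xi\,dt,\psi)$ solves the Seiberg--Witten equations
\begin{equation}\label{eq: SW}
\eta_0+d^+a=q(\phi),\qquad D\phi+\rho(a)\phi=0
\end{equation}
on the cylinder, where $\eta_0=0$.

Let $U_i\subset V_i$ be the sum of the eigenspaces of $l$ with eigenvalue in
$(-\lambda,\lambda]$, and let $p_\lambda$ be the $L^2$ projection onto it. Let
$B_i\subset U_i$ be the closed $L^2_{k-1/2}$ ball of radius $R$. We write $y\cdot t$ for the
flow on $U_i$ of
\begin{equation}\label{eq: flow}
\dot y=-(l+p_\lambda c)y,
\end{equation}
cut off outside $B_i$. (Smoothing $p_\lambda$ in \eqref{eq: flow}, as is done in \cite{Ma03},
changes nothing below.) If $R$ is large and then $\lambda$ is large, the maximal invariant
subset of $B_i$ lies in its interior \cite[Proposition 3]{Ma03}. It has a $G$-invariant index
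pair $L_i\subset N_i\subset B_i$. Thus $N_i$ and $L_i$ are compact, the invariant set lies in
$O_i=\operatorname{int}(N_i\setminus L_i)$, the set $L_i$ is positively invariant in $N_i$, and
orbits leave $N_i$ only through $L_i$. The Conley index $X_i=N_i/L_i$ carries the continuous
semiflow
\[
\Phi_t(y)=y\cdot t\ \text{ if }y\cdot[0,t]\subset N_i\setminus L_i,
\qquad\Phi_t(y)=*\ \text{ otherwise.}
\]
On $U_i^G=\{\psi=0\}$ equation \eqref{eq: flow} is linear, and it is hyperbolic since
$b_1(Y_i)=0$. Let $U_i^s,U_i^u\subset U_i^G$ be the stable and unstable subspaces, with
projections $\pi^s,\pi^u$. Then $X_i^G\simeq S^{U_i^u}$, where $S^U$ denotes the one-point
compactification of $U$.

Let $d(X)$ be the least degree of a class in $\tilde H^*_G(X;\Z_2)$ whose restriction to $X^G$
is non-zero. By the localization theorem, these are the classes which are not
$H^*(BG;\Z_2)$-torsion, so the Thom isomorphism gives $d(S^U\wedge X)=d(X)+\dim U$. The
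invariant is
\begin{equation}\label{eq: delta}
2\delta_R(Y_i,\frakt_i,\iota_i)=d(X_i)-\dim U_i^{\le0}-n_i .
\end{equation}
Here the superscript refers to the eigenvalues of $l$. The number $n_i$ is the complex
Atiyah--Patodi--Singer index of the Dirac operator on any spin$^c$ filling of $Y_i$, minus
$(c_1^2-\sigma)/8$ of that filling.

\subsection{Cobordisms}

Let $W$ be as in Theorem~\ref{theo: cobordism}.

\begin{lem}
The involution $\iota$ on $W$ is of odd type.
\end{lem}

\begin{proof}
Take any lift $J$ as in Section~\ref{sec: real}. Since $b_1(W)=0$, we can write
$J^2=e^{i\theta}$. As $J$ commutes with $J^2$, the function $\theta+\iota^*\theta$ is a constant
in $2\pi\Z$. So $I=e^{-i\theta/2}J$ has $I^2=\pm1$. Any lift on $Y_1$ has the form $e^{iu}I$,
with square $e^{i(u-\iota^*u)}I^2$, and $u-\iota^*u$ vanishes somewhere. Since $\iota_1$ is of
odd type, $I^2=1$.
\end{proof}

Take all data to be products near $\del W$, and let $W^*$ be $W$ with the ends
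$(-\infty,0]\times Y_0$ and $[0,\infty)\times Y_1$ attached. Let $r$ be restriction to
$\del W$. Let $\Pi$ be the spectral projection onto the positive eigenspaces over $Y_0$ and the
non-positive eigenspaces over $Y_1$.

We use the following linear theory; see \cite[Section 3]{APS} and
\cite[Theorem 17.1.3]{KM07}. Suppose a first-order elliptic operator $\mathcal D$ has the form
$\del_t+L$ near $\del W$, with $L$ self-adjoint. Then
\[
(\mathcal D,\Pi r):L^2_s(W)\to L^2_{s-1}(W)\oplus\Pi L^2_{s-1/2}(\del W)
\]
is Fredholm for $s\ge1$, with kernel and cokernel independent of $s$. (Non-integral $s$ follow
by interpolation.) If $L$ is invertible, the cokernel is isomorphic to the $L^2$ kernel of
$\mathcal D^*$ on $W^*$. The index is additive under gluing. Gluing a filling of $Y_0$ to $W$,
we find that on real spinors
\begin{equation}\label{eq: APS}
\ind_\R(D,\Pi r)=\frac{c_1(\fraks)^2-\sigma(W)}8+n_1-n_0 .
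\end{equation}

\begin{lem}\label{lem: alpha}
For $\eta\in\Omega^+_-$ and $\beta\in\Pi(V_0\oplus V_1)^G$, there is
$a=\alpha(\eta,\beta)\in\Omega^1_-$ such that $d^+a=\eta$, the pull-back $ra$ is coclosed, and
$\Pi ra=\beta$. The map $\alpha$ is linear, and it is bounded from
$L^2_{s-1}\oplus L^2_{s-1/2}$ to $L^2_s$ for all $s\ge1$.
\end{lem}

\begin{proof}
Consider $\mathcal D=d^+\oplus d^*$ on anti-invariant forms. Its boundary operator is the
direct sum of $*d$ on coclosed forms and an operator on exact forms and functions. It is
invertible, because $b_1(Y_i)=0$ and constants are $\iota$-invariant. So the cokernel of
$(\mathcal D,\Pi r)$ consists of the anti-invariant $L^2$ harmonic functions and self-dual
forms on $W^*$. The $L^2$ harmonic forms represent the image of $H^*(W,\del W)\to H^*(W)$
\cite[Proposition 4.9]{APS}. Hence the cokernel has dimension $b^+-b^+_\iota=0$.

Take the solution $a'$ with data $(\eta,0)$ on $W$ and $(\beta,0)$ on $\del W$ which is
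$L^2$-orthogonal to the kernel. Then $ra'=b+du$, where $b$ is coclosed, $\Pi b=\beta$, and $u$
is anti-invariant. Put $a=a'-d\tilde u$, where $\tilde u$ is the harmonic extension of $u$.
\end{proof}

Choose finite-rank operators $P_\lambda$ with values in $\Gamma^-$ which are uniformly bounded
on $L^2_s$ for $0\le s\le k$ and converge strongly to the identity as $\lambda\to\infty$. For
example, extend a section to the double of $W$, apply a spectral projection of a Laplacian,
restrict to $W$, and apply $(1+I)/2$. Let $F$ be the image of $P_\lambda$, and put
\[
E=\{(\beta,\phi)\in\Pi(U_0\oplus U_1)^G\oplus\Gamma^+\mid
D\phi\in F,\ \Pi r\phi\in U_0\oplus U_1\}.
\]
Since $(D,\Pi r)$ is Fredholm, $E$ is finite-dimensional and
\begin{equation}\label{eq: dim}
\dim E\ge\dim F+\dim U_0^{>0}+\dim U_1^{\le0}+\ind_\R(D,\Pi r).
\end{equation}
For $x=(\beta,\phi)\in E$, set $a=\alpha(q(\phi)-\eta_0,\beta)$, so that the first equation of
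\eqref{eq: SW} holds. Define $G$-maps $f:E\to F$ and $e_i:E\to U_i$ by
\[
f(x)=D\phi+P_\lambda\rho(a)\phi,\qquad(e_0(x),e_1(x))=p_\lambda r(a,\phi).
\]

\begin{defi}
A {\it $\lambda$-solution} is a zero $x$ of $f$ together with bounded solutions
$y_0:(-\infty,0]\to U_0$ and $y_1:[0,\infty)\to U_1$ of \eqref{eq: flow} such that
$y_i(0)=e_i(x)$.
\end{defi}

We view a $\lambda$-solution as a pair $(a,\phi)$ defined piecewise on $W^*$, equal to
$(b+\xi\,dt,\psi)$ on the ends.

\subsection{A priori estimates}

For a section $u$ defined piecewise on $W^*$, put
\begin{align*}
\|u\|_s&=\|u\|_{L^2_s(W)}+\sup_{i,t}\|u(t)\|_{L^2_{s-1/2}(Y_i)},\\
[u]_s&=\|u\|_{L^2_{s-1}(W)}+\sup_{i,t}\|u(t)\|_{L^2_{s-5/4}(Y_i)}.
\end{align*}
Define $\kappa>0$ by $\kappa^2=1+\frac12\max|\Scal|$. The constants $C$ below do not depend on
$\lambda$ or $R$.

\begin{lem}\label{lem: interpolation}
There is $R_0$, independent of $\lambda$, such that every $\lambda$-solution with
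$\sup|\phi|\le\kappa$ satisfies $\|a\|_k+\|\phi\|_k<R_0$.
\end{lem}

\begin{proof}
We first prove the linear estimates
\begin{equation}\label{eq: linear}
\|a\|_s\le C(1+[q(\phi)]_s),\qquad\|\phi\|_s\le C(1+[\rho(a)\phi]_s)\qquad(1\le s\le k).
\end{equation}
Put $w=p_\lambda c(y_1)$, and let $\pm$ indicate the components in the positive and negative
eigenspaces of $l$. Since $y_1$ is bounded,
\[
y_1^-(t)=\int_t^\infty e^{(t'-t)l}w^-(t')\,dt',\qquad
y_1^+(t)=e^{-tl}y_1^+(0)-\int_0^te^{(t'-t)l}w^+(t')\,dt'.
\]
There are similar formulas for $y_0$, with the roles of $\pm$ exchanged. Off $\ker l$, the
operator $e^{-t|l|}:L^2_{s-5/4}\to L^2_{s-1/2}$ has norm at most $Ct^{-3/4}e^{-\gamma t}$ for
some $\gamma>0$, and this is integrable in $t$. The space $\ker l$ is finite-dimensional and
consists of spinors, so the component of $y_i$ in it is bounded by $C\kappa$.

Thus the first formula bounds $\Pi y_i$. Since $\Pi r(a,\phi)=\Pi(y_0(0),y_1(0))$,
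Lemma~\ref{lem: alpha} and the Fredholm property of $(D,\Pi r)$ then bound $(a,\phi)$ on $W$;
the kernel of $(D,\Pi r)$ is again controlled by $\kappa$. The trace theorem bounds $y_i(0)$,
and the second formula bounds the rest of $y_i$. Finally
$\|\xi\|_{L^2_{s-1/2}}\le C\|q(\psi)\|_{L^2_{s-3/2}}$. Carrying this out for forms and for
spinors separately gives \eqref{eq: linear}.

For $s=1$, we get first $\|a\|_1\le C$ and then $\|\phi\|_1\le C$, because $|\phi|\le\kappa$.
For $s\ge5/4$, the standard product inequality in $L^\infty\cap L^2_m$, $m\ge0$, gives
\[
[uv]_s\le C\bigl(\sup|u|\,\|v\|_{s-3/4}+\sup|v|\,\|u\|_{s-3/4}\bigr).
\]
Using this in \eqref{eq: linear} with $s=9/4$ and $s=k$, we obtain
\[
\sup|a|\le C\|a\|_{9/4}\le C(1+\|\phi\|_{3/2}),\qquad
\|a\|_k\le C(1+\|\phi\|_{k-3/4}).
\]
Therefore
\[
\|\phi\|_k\le C(1+\|\phi\|_{3/2})(1+\|\phi\|_{k-3/4})
\le C(1+\|\phi\|_k)^{\frac{k-5/4}{k-1}},
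\]
where the last step interpolates between $\|\phi\|_1\le C$ and $\|\phi\|_k$. The exponent is
less than $1$ and $\|\phi\|_k$ is finite. This bounds $\|\phi\|_k$, and hence $\|a\|_k$.
\end{proof}

The bound on $\sup|\phi|$ comes from the maximum principle of Kronheimer and Mrowka
\cite{KM94}, which we apply across $\del W$.

\begin{prop}\label{prop: bound}
Given $R'$, if $\lambda$ is sufficiently large, then every $\lambda$-solution with
$\|a\|_k+\|\phi\|_k\le R'$ satisfies $\|a\|_k+\|\phi\|_k<R_0$.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{lem: interpolation}, there are $\lambda_n$-solutions bounded by
$R'$, with $\lambda_n\to\infty$, and points $z_n$ at which $|\phi_n|>\kappa$. On the ends,
\eqref{eq: flow} bounds the time derivatives in $L^2_{k-3/2}$. By the Rellich and
Arzel\`a--Ascoli theorems, a subsequence converges in $L^2_{k-1}(W)$, and in $L^2_{k-1}(Y_i)$
locally uniformly in $t$. If $z_n$ escapes along an end, we translate first and take the limit
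on $\R\times Y_i$ instead of $W^*$.

The limit $(a,\phi)$ is bounded by $R'$, has $\sup|\phi|\ge\kappa$, and solves \eqref{eq: SW}
on each piece. It is $C^2$ on each closed piece, by the flow equation and $k\ge5$. On each
piece, \eqref{eq: Lich} gives
\begin{equation}\label{eq: max}
\Delta|\phi|^2\le-\tfrac12\Scal\,|\phi|^2-|\phi|^4,\qquad\Delta=d^*d.
\end{equation}
Along $\del W$, the values $(b,\psi)$ from the two sides agree. The $dt$-component of $a$ may
jump, but it is imaginary, so on both sides the Dirac equation gives
\[
\del_t|\psi|^2=-2\operatorname{Re}\langle D_Y\psi+\rho(b)\psi,\psi\rangle .
\]
Hence $|\phi|^2$ is $C^1$ across $\del W$.

Let $h\ge0$ be a smooth function equal to $|t|$ far out on the ends. For $\epsilon>0$, the
function $|\phi|^2-\epsilon h$ has a maximum at some point $z_\epsilon$. Its gradient vanishes
there, so its Laplacian there is non-negative, computed from either side if
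$z_\epsilon\in\del W$. By \eqref{eq: max}, $|\phi|^4+\frac12\Scal\,|\phi|^2\le C\epsilon$ at
$z_\epsilon$. As $\epsilon\to0$, we have $|\phi(z_\epsilon)|\to\sup|\phi|$. So
$\sup|\phi|^2\le\frac12\max|\Scal|<\kappa^2$, a contradiction.
\end{proof}

\subsection{A map between Conley indices}

Fix a large $R\ge R_0$. The set $B_E=\{x\in E\mid\|(a,\phi)\|_{L^2_k(W)}\le R\}$ is compact,
because $\beta=\Pi ra$. So is
\[
\calM=\{x\in B_E\mid f(x)=0,\ \ e_0(x)\cdot(-\infty,0]\subset B_0,\ \
e_1(x)\cdot[0,\infty)\subset B_1\}.
\]
Points of $\calM$ give $\lambda$-solutions bounded in terms of $R$. By
Proposition~\ref{prop: bound}, we can fix $\lambda$ so large that $\calM$ lies in the interior
of $B_E$ and the corresponding half-orbits lie in the interiors of the $B_i$.

On $E^G=U_0^s\oplus U_1^u$, the maps $e_i$ are affine and $(\pi^se_0,\pi^ue_1)$ is the
identity. In particular $x=0$ gives a $\lambda$-solution with $\phi=0$, and $0\in\calM$ by
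Lemma~\ref{lem: interpolation}.

The formula in the next proof is modeled on the flow-induced maps between index pairs in
\cite{Sa85}; see also \cite{Mo21} for a systematic treatment of such maps.

\begin{prop}\label{prop: map}
There is a pointed $G$-map $g:X_0\wedge S^E\to S^{F\oplus U_0}\wedge X_1$ such that $g^G$ is a
map of degree $\pm1$ between homotopy spheres of the same dimension.
\end{prop}

\begin{proof}
By compactness, there is $T$ such that $y\cdot[-T,T]\subset B_i$ implies $y\in O_i$. Put
$e_0'(x)=e_0(x)\cdot(-T)$ and $e_1'(x)=e_1(x)\cdot T$. For $x\in\calM$, the backward orbit of
$e_0'(x)$ lies in $O_0$ and the forward orbit of $e_1'(x)$ lies in $O_1$. Choose a compact
$G$-invariant neighborhood $K\subset B_E$ of $\calM$ in $E$ such that, for $x\in K$, we have
$e_i'(x)\in O_i$ and the orbit segment between $e_i(x)$ and $e_i'(x)$ lies in $B_i$.

The frontier $\del K$ misses $\calM$. By compactness again, there is $T'$ such that no
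$x\in\del K$ satisfies all three conditions
\begin{equation}\label{eq: exit}
f(x)=0,\qquad e_0'(x)\cdot[-T',0]\subset N_0,\qquad e_1'(x)\cdot[0,T']\subset N_1 .
\end{equation}
Regard $S^{F\oplus U_0}$ as $F\oplus U_0$ with all vectors of norm at least $\epsilon$
collapsed to the base point. For $y\in X_0$ and $x\in K$, define
\[
g(y,x)=\bigl(f(x),\ \Phi_{T'}(y)-e_0'(x)\bigr)\wedge\Phi_{T'}(e_1'(x)),
\]
with $g(y,x)=*$ if $\Phi_{T'}(y)=*$. This is continuous if $\epsilon$ is less than the distance
from $e_0'(K)$ to $L_0$.

Consider the compact set of pairs $(z,x)\in N_0\times\del K$ with $z\cdot[-T',0]\subset N_0$
and $e_1'(x)\cdot[0,T']\subset N_1$. By \eqref{eq: exit}, the vector $(f(x),z-e_0'(x))$ never
vanishes on this set. So for small $\epsilon$, the map $g$ sends $X_0\times\del K$ to the base
point. We extend it by the base point to $X_0\wedge S^E$.

It remains to compute the degree of $g^G$. Note that $F^G=0$. Choose $\epsilon'>0$ such that
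the box $\{y\in U_i^G\mid|\pi^sy|,|\pi^uy|\le\epsilon'\}$ lies in $O_i$ for $i=0,1$. Regard
$S^{U_i^u}$ as the $\epsilon'$-disk modulo its boundary. For large $T''$, define
\[
j_0=\Phi_{T''}:S^{U_0^u}\to X_0^G,\qquad j_1=\pi^u\Phi_{T''}:X_1^G\to S^{U_1^u}.
\]
The map $j_0$ is well defined because the boundary of the disk flows out of $N_0$. The map
$j_1$ is continuous because $|\pi^s|\le\epsilon'$ on the image of $\Phi_{T''}$, and the box
misses $L_1$.

Wherever it is not the base point, $(1\wedge j_1)\circ g^G\circ(j_0\wedge1)$ is given by the
affine map $U_0^u\oplus E^G\to U_0^G\oplus U_1^u$,
\[
(v,x)\mapsto\bigl(e^{-(T'+T'')l}v-e^{Tl}e_0(x),\ \ e^{-(T+T'+T'')l}\pi^ue_1(x)\bigr).
\]
This is invertible, since $(\pi^se_0,\pi^ue_1)$ is the identity. Its zero is $x=0$,
$v=e_0'(0)\cdot(-T'-T'')$. For large $T''$, this $v$ lies in the open $\epsilon'$-disk. As
$0\in\calM$, the orbit segments involved lie in $O_0$ and $O_1$, so $(v,0)$ is not sent to the
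base point. Thus $0$ is a regular value of the composite with exactly one preimage. The
composite has degree $\pm1$, and therefore so does $g^G$.
\end{proof}

\subsection{Proof of the inequality}

\begin{proof}[Proof of Theorem~\ref{theo: cobordism}]
By Proposition~\ref{prop: map}, $g^G$ induces an isomorphism on cohomology. So if a class has
non-zero restriction to the fixed set, then so does its pull-back by $g$. It follows that
\[
d(X_0)+\dim E\le d(X_1)+\dim F+\dim U_0 .
\]
Combining this with \eqref{eq: dim}, we get
\[
d(X_0)-\dim U_0^{\le0}+\ind_\R(D,\Pi r)\le d(X_1)-\dim U_1^{\le0}.
\]
Substituting \eqref{eq: delta} and \eqref{eq: APS} and dividing by $2$ gives the theorem.
\end{proof}

\end{document}
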